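# Observational equivalence in linear rational expectations models without invertibility, determinacy or full observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Sadoon and Zwiernik computed the dimension of the set of observationally equivalent linear rational expectations models under three hypotheses: the solution is unique, it is invertible, and every variable is observed. We remove all three. For any nonzero rational spectral density, any numbers of shocks and latent variables, and any degree of indeterminacy, we partition the whole equivalence class into finitely many manifolds. We determine exactly which are nonempty and compute their dimensions. This gives a closed formula for the dimension of the class, with no genericity or minimality assumption. The manifold of Al-Sadoon and Zwiernik is one of the pieces, and even for a vector autoregression it need not be the largest.

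## 1. The problem and previous results

Fix integers $n\ge p\ge1$, $m\ge1$ and $\kappa,\lambda\ge0$. Put $q=n-p$ and $K=\kappa+\lambda$. Consider the model

$$\sum_{i=-\lambda}^{\kappa}B_i\,E_tY_{t-i}=\sum_{i=0}^{\kappa}A_i\,\varepsilon_{t-i}.$$

Here $Y_t\in\mathbb R^n$, $\varepsilon_t\in\mathbb R^m$ is a martingale difference sequence with identity covariance, and $E_t$ conditions on $\varepsilon_t,\varepsilon_{t-1},\dots$. Sunspots, if present, are counted among the $m$ shocks. Only the vector $Y^o_t$ of the first $p$ variables is observed.

Write $B(z)=\sum B_iz^i$, $A(z)=\sum A_iz^i$ and $X^*(z)=X(1/z)'$. Let $[\,\cdot\,]_+$ delete the negative powers of a Laurent series on the unit circle. For a number $x$, write $(x)_+=\max(x,0)$. Let $\Sigma^{a\times b}$ be the set of real rational $a\times b$ matrices with no pole in $|z|\le1$.

The process $Y_t=\sum_{j\ge0}C_j\varepsilon_{t-j}$ solves the model exactly when $[BC]_+=A$ [17]. Let $T_Bf=[Bf]_+$ act on the space $\mathcal H^n$ of power series with square-summable coefficients in $\mathbb R^n$. For $0\le\iota\le n\lambda$, define

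$$\mathcal B_\iota=\{B:\ \det B\ne0\text{ on }|z|=1,\ \ T_B\text{ is onto},\ \ \dim\ker T_B=\iota\}.$$

Thus $\iota$ is the degree of indeterminacy, and $B\in\mathcal B_0$ is the existence and uniqueness condition of [1]. For $B\in\mathcal B_\iota$, every solution lies in $\Sigma^{n\times m}$, because $z^\lambda BC$ is a polynomial.

Let $C^o$ denote the first $p$ rows of $C$. The *equivalence class* of a spectral density $S$ is

$$\mathcal E_\iota(S)=\{(B,A,C):\ B\in\mathcal B_\iota,\ \ [BC]_+=A,\ \ C^oC^{o*}=S\}.$$

We use the coefficients of $B,A$ together with $C_0,\dots,C_{2nK}$ as coordinates. These determine $C$, by the degree bound in Lemma 4. When $\iota=0$, $C=T_B^{-1}A$ depends analytically on $(B,A)$ and can be dropped. As in [1], the coefficients are unrestricted. The identified set of a restricted model is obtained by intersecting this class with the restrictions.

The strongest previous description of the class that I know is the following. It extends classical VARMA results such as [9]. The degree of $C$ is defined in Section 2.

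> **Theorem (Al-Sadoon and Zwiernik [1, Theorem 4]).** Let $p=n$ and $\iota=0$. Let $S=CC^*$ for a solution $C$ that is *invertible*, meaning $\operatorname{rank}C(z)=m$ for $|z|<1$. The invertible members of $\mathcal E_0(S)$ are described by finite linear systems indexed by the orthogonal group $O_m$. They form a manifold of dimension $\binom m2+n^2(K+1)-n\deg C$. Generically this equals $\binom m2+n^2(\lambda+1)$.

Other work treats individual parametrized models. Komunjer and Ng [15] and Kocięcki and Kolasa [14] allow latent states by using minimal state-space forms, and [14] computes the equivalent parameters by Gröbner bases. Qu and Tkachenko [19] give a numerical method that allows indeterminacy. Beyer and Farmer [5] exhibit equivalent determinate and indeterminate models.

On the spectral side, Lippi and Reichlin [16] generate noninvertible representations by Blaschke matrices. Spectral factors of *minimal degree* are parametrized in [4, 10] in the square case and in [18] in the nonsquare case.

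To my knowledge, none of these works gives the dimension of the whole class, even when $p=n=m$ and $\iota=0$. The new result is Theorem 1. Its proof uses three established ideas: shift realizations [11], the link between spectral factors and invariant subspaces [4, 10], and the stratification of invariant subspaces by Jordan type [20].

## 2. The main theorem

Let $\sigma f=[z^{-1}f]_+$ be the backward shift. For $X\in\Sigma^{a\times b}$, define its space of free responses

$$\mathcal Y(X)=\operatorname{span}\{\sigma^jXv:\ j\ge1,\ v\in\mathbb R^b\}.$$

Its dimension $\deg X$ is the rank of the Hankel matrix $(X_{i+j-1})_{i,j\ge1}$, that is, the McMillan degree of $X(1/z)$. Let $\rho_k(X)$ be the rank of the first $k$ block rows of this matrix.

Let $S=S^*\ne0$ be a real rational $p\times p$ matrix that is pole-free and positive semidefinite on the unit circle. Let $r$ be its normal rank. By [3, Theorem 2], $S=WW^*$ for some $W\in\Sigma^{p\times r}$ of rank $r$ throughout $|z|<1$. This $W$ is unique up to a right factor in $O_r$.

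We use the following invariants of $S$.

* **Hankel ranks.** Put $\delta=\deg W$ and $\rho_k=\rho_k(W)$, with $\rho_0=0$.
* **Toeplitz ranks.** Let $\tau_k$ be the rank of the covariance matrix of $(Y_1^o,\dots,Y_k^o)$ under $S$, with $\tau_0=0$. If $r=p$, then $\tau_k=pk$.
* **Zero structure.** Let $\mathcal Z=\{f\in\Sigma^{r\times1}:Wf\in\mathcal Y(W)\}$ and $\zeta=\dim\mathcal Z$. For $\alpha\in\mathbb C$ and $i\ge1$, let $g_{\alpha i}$ be the number of Jordan blocks of $\sigma|_{\mathcal Z}$ with eigenvalue $\alpha$ and size at least $i$.

Lemma 2 gives an explicit matrix for $\sigma|_{\mathcal Z}$. Its eigenvalues are the zeros of $W(1/z)$ in the open unit disc.

A *type* is an integer array $h=(h_{\alpha i})$ with

$$0\le h_{\alpha i}\le g_{\alpha i},\qquad h_{\alpha,i+1}\le h_{\alpha i}=h_{\bar\alpha i}.$$

Sums over $(\alpha,i)$ count conjugate eigenvalues separately.

By Lemma 2, every factor $C^o$ of $S$ has the form $WU$ for a unique $U$. Attach to $(B,A,C)$ the label $(h,c,d)$, where

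* $h$ records the Jordan blocks of $\sigma$ on $\mathcal Y(U)\cap\mathcal Z$, in the same way as $g$;
* $c=\deg C^o$ and $d=\deg C$.

Let $\mathcal E(h,c,d)\subset\mathcal E_\iota(S)$ be the piece with this label. The class is empty if $m<r$, so assume $m\ge r$. Put

$$N_0=n^2(K+1)+qm-p\delta+mr-\binom{r+1}2,$$

$$\bar d=\min\{\tau_\kappa+q\kappa+\iota,\ \tau_K+qK\}.$$

"Manifold" means a smooth embedded submanifold of pure dimension. The dimension of any other set is its semialgebraic dimension.

**Theorem 1.**

**(a)** The piece $\mathcal E(h,c,d)$ is nonempty if and only if $h$ is a type, $\delta\le c\le d$, $c=d$ in case $q=0$, and

$$
\begin{aligned}
d&\le\min\{\rho_\kappa+c-\delta,\ \tau_\kappa\}+q\kappa+\iota,\\
d&\le\min\{\rho_K+c-\delta,\ \tau_K\}+qK .
\end{aligned}\tag{1}
$$

**(b)** Each nonempty piece is a manifold of dimension

$$N_0+\sum_{\alpha,i}h_{\alpha i}(g_{\alpha i}-h_{\alpha i}+m-r)+(m-p)(d-\delta).\tag{2}$$

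It is an open subset of a vector bundle over a manifold of transfer functions $C$. The fibres are given by the finite linear system (7) in $(B,A)$.

**(c)** The class $\mathcal E_\iota(S)$ is nonempty if and only if

$$\delta\le\min\{\rho_\kappa+q\kappa+\iota,\ \rho_K+qK\}.\tag{3}$$

In that case the degrees of its solutions are exactly $\delta,\delta+1,\dots,\bar d$, and

$$\boxed{\ \dim\mathcal E_\iota(S)=N_0+(m-r)\zeta+\sum_{\alpha,i}\left\lfloor\frac{(g_{\alpha i}-m+r)_+^2}{4}\right\rfloor+(m-p)_+(\bar d-\delta).\ }\tag{4}$$

When $p=n$, $\iota=0$ and $r=m$, the piece $\mathcal E(0,\delta,\delta)$ is the manifold of [1], and $N_0$ is its dimension. The three further terms in (4) come from surplus shocks acting on the zeros of $W$, from zeros with several Jordan blocks, and from dynamics that cancel out of $S$.

## 3. Preliminaries

### Standard facts

**Realizations** [13]. Every $X\in\Sigma^{a\times b}$ has a minimal realization

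$$X=D+zH(I-zF)^{-1}G.$$

Here $F$ has size $\deg X$ and is *stable*, meaning that its spectral radius is below one. Minimality is equivalent to reachability and observability. A function of degree at most $d$ is determined by $X_0,\dots,X_{2d}$.

For a minimal realization, $x\mapsto H(I-zF)^{-1}x$ is an isomorphism onto $\mathcal Y(X)$ that carries $F$ to $\sigma$. Minimal realizations therefore correspond bijectively to bases of $\mathcal Y(X)$.

Let $\mathcal O_k(H,F)$ have block rows $H,HF,\dots,HF^{k-1}$. Then $\rho_k(X)=\operatorname{rank}\mathcal O_k(H,F)$. This is the rank of the map $f\mapsto(f_0,\dots,f_{k-1})$ on $\mathcal Y(X)$.

**Jordan types.** The invariant subspaces of $\mathcal Z$ have exactly the types defined above. Indeed, the number of $\alpha$-blocks of size at least $i$ of a matrix $J$ is

$$\dim\big(\ker(J-\alpha)\cap\operatorname{im}(J-\alpha)^{i-1}\big),$$

which cannot increase under restriction. Conversely, every type is obtained by truncating Jordan chains.

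Let $J$ be a real matrix of type $h$. By Frobenius's formula [12, Ch. VIII], the linear maps $L$ into $\mathcal Z$ with $\sigma L=LJ$ form a space of dimension $\sum h_{\alpha i}g_{\alpha i}$. The commutant of $J$ has dimension $\sum h_{\alpha i}^2$.

**Semialgebraic sets** [6]. If all fibres of a semialgebraic surjection have dimension $s$, then the dimensions of its source and target differ by $s$. Our sets of transfer functions are defined by first-order conditions on realizations of bounded size, so they are semialgebraic.

The set $\mathcal B_\iota$ is open and semialgebraic. To see this, recall that if $\det B$ has no zero on the circle, then $T_B$ is Fredholm, with index minus the winding number of $\det B$ [8]. Surjectivity and the index persist under small perturbations, which gives openness. The index is determined by counting roots of $\det(z^\lambda B)$ in the disc. The kernel consists of the functions $(z^\lambda B)^{-1}f\in\Sigma^{n\times1}$ with $f$ a polynomial of degree less than $\lambda$. Both descriptions are semialgebraic.

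### Spectral factors

**Lemma 1.** If $X\in\Sigma^{a\times b}$, $U\in\Sigma^{b\times m}$ and $UU^*=I$, then

$$\mathcal Y(XU)=\mathcal Y(X)+X\mathcal Y(U).$$

*Proof.* The identity

$$\sigma^j(XU)=X\sigma^jU+\sum_{i<j}(\sigma^{j-i}X)U_i$$

gives the inclusion $\subset$. From $X=(XU)U^*$ we get

$$\sigma^jX=\sum_{i\ge0}\sigma^{j+i}(XU)\,U_i'.$$

The series converges in norm and $\mathcal Y(XU)$ is finite-dimensional, so $\mathcal Y(X)\subset\mathcal Y(XU)$. The first identity then gives $X\mathcal Y(U)\subset\mathcal Y(XU)$. ∎

**Lemma 2.**

(i) The solutions $C^o\in\Sigma^{p\times m}$ of $C^oC^{o*}=S$ are the products $WU$ with $U\in\Sigma^{r\times m}$ and $UU^*=I$. The factor $U$ is unique, and

$$\deg(WU)=\delta+\deg U-\dim(\mathcal Y(U)\cap\mathcal Z).\tag{5}$$

(ii) Let $(F,G,H,D)$ be a minimal realization of $W$. Put $D^+=(D'D)^{-1}D'$ and $F_\times=F-GD^+H$. Then $\mathcal Z$ is $\sigma$-invariant, and $\sigma|_{\mathcal Z}$ is similar to the restriction of $F_\times$ to

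$$\mathcal N=\{x:\ F_\times^tx\to0,\ \ (I-DD^+)HF_\times^tx=0\text{ for all }t\ge0\}.$$

In particular, $\zeta\le\delta$.

*Proof.* (i) On the circle, $C^o$ and $W$ have the same column space. Hence $C^o=WU$ for a unique real rational $U$. Cancelling $W$ gives $UU^*=I$, so $U$ has no pole on the circle. It has no pole inside, because $W$ has full column rank there. The converse is clear. Formula (5) follows from Lemma 1, since multiplication by $W$ is injective.

(ii) A function $f\in\Sigma^{r\times1}$ lies in $\mathcal Z$ exactly when $Wf+H(I-zF)^{-1}x_0=0$ for some $x_0$. This says

$$x_{t+1}=Fx_t+Gf_t,\qquad Hx_t+Df_t=0.$$

Equivalently, $f_t=-D^+Hx_t$, $x_t=F_\times^tx_0$ and $(I-DD^+)Hx_t=0$. Since $F$ is stable, $f_t\to0$ if and only if $x_t\to0$. So $x_0\mapsto f$ maps $\mathcal N$ onto $\mathcal Z$ and carries $F_\times$ to $\sigma$. It is injective by observability. ∎

Let $\operatorname{Ann}_k(X)$ be the space of row polynomials $b(w)=\sum_{i<k}b_iw^i$ such that $\sum_i b_if_i=0$ for all $f\in\mathcal Y(X)$. Its codimension is $\rho_k(X)$.

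For a factor $C^o$ of $S$, the identity $b(1/z)C^o(z)\equiv0$ says that $\sum_i b_iY^o_{t+i}$ has variance zero. Such $b$ form a space of codimension $\tau_k$. Comparing positive powers of $z$ shows that this space lies in $\operatorname{Ann}_k(C^o)$. Hence

$$\rho_k(C^o)\le\tau_k.\tag{6}$$

If the inequality is strict, some $b\in\operatorname{Ann}_k(C^o)$ has $b(1/z)C^o(z)\not\equiv0$.

### A criterion for manifolds

Call a map on a subset of Euclidean space *smooth* if it extends locally to a smooth map on an open set.

**Lemma 3.** Let $\pi:\mathcal P\to\mathcal Q\subset\mathbb R^N$ be a smooth semialgebraic surjection from a manifold. Suppose that all fibres have dimension $s$, and that $\pi$ has a smooth section near every point of $\mathcal Q$. Then $\mathcal Q$ is a manifold of dimension $\dim\mathcal P-s$.

*Proof.* Extend a local section to an open set. Compose it with a local smooth retraction onto $\mathcal P$, and then with $\pi$. After shrinking the open set, this is a smooth retraction onto its intersection with $\mathcal Q$. The image of a smooth idempotent map is a submanifold [7, §5]. The local dimension follows by applying the fibre dimension formula over a small ball. ∎

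We obtain sections from two kinds of local choice, both given by rational formulas.

* A consistent linear system of constant rank has a smooth local solution through any prescribed solution, by Cramer's rule. In particular, a kernel of constant dimension has a smooth local basis.
* Functions of fixed degree $d$ have local minimal realizations that are smooth in $X_0,\dots,X_{2d}$. These are computed from a fixed nonsingular $d\times d$ submatrix of the Hankel matrix.

## 4. The models that have a given solution

**Lemma 4.** Let $C\in\Sigma^{n\times m}$ have degree $d$ and minimal realization $(F,G,H,D)$. Then $[BC]_+=A$ if and only if

$$\sum_{i=-\lambda}^{\kappa}B_iHF^{\kappa-i}=0,\qquad A_j=\sum_{i=-\lambda}^{j}B_iC_{j-i}\quad(0\le j\le\kappa).\tag{7}$$

This system has a solution with $B\in\mathcal B_\iota$ if and only if

$$d\le\rho_\kappa(C)+\iota\quad\text{and}\quad d=\rho_K(C).\tag{8}$$

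Whenever $d=\rho_K(C)$, we have $d\le nK$, and the solution space of (7) has dimension $n^2(K+1)-nd$.

*Proof.* For $j>\kappa$, the coefficient of $z^j$ in $BC$ is

$$\Big(\sum_iB_iHF^{\kappa-i}\Big)F^{j-\kappa-1}G.$$

Reachability now gives (7). If $d=\rho_K(C)$, then $d\le nK$ and $\mathcal O_{K+1}(H,F)$ has rank $d$. So (7) imposes $d$ independent conditions on each row of $B$, and it determines $A$.

*Necessity of (8).* Let $f\in\mathcal Y(C)$. By (7), $Bf$ contains no power $z^j$ with $j\ge\kappa$.

If $f$ vanishes to order at least $\kappa$ at zero, then $z^{-\kappa}f\in\ker T_B$. Such $f$ form a space of dimension $d-\rho_\kappa(C)$, so $d-\rho_\kappa(C)\le\iota$.

If $f$ vanishes to order at least $K$, then $Bf$ contains no power below $\kappa$ either. Thus $Bf=0$, and so $f=0$. Hence $d=\rho_K(C)$.

*Sufficiency of (8).* We use the echelon construction. Scan the rows of $H,HF,HF^2,\dots$ in order, keeping each row that is independent of its predecessors. The kept rows are $e_i'HF^t$ with $t<\nu_i$, for certain integers $\nu_i\ge0$. Thus

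$$\sum_i\nu_i=d,\qquad\rho_k(C)=\sum_i\min(\nu_i,k).$$

Express each $e_i'HF^{\nu_i}$ through its predecessors. This gives a polynomial matrix $R(w)=\sum R_tw^t$ with $\sum R_tHF^t=0$. Its row degrees are $\nu_i$, and its matrix of leading row coefficients is unit triangular. So $\det R$ is monic of degree $d$.

The map $b\mapsto\sum b_tHF^t$ from row polynomials to $\mathbb R^{1\times d}$ is onto. Its kernel contains the row module of $R$, which has codimension $d$, so the two coincide. Multiplication by $w$ on the quotient corresponds to $F$. Therefore $\det R(w)=\det(wI-F)$.

It follows that $P(z)=\operatorname{diag}(z^{\nu_i})R(1/z)$ is a polynomial matrix with determinant $\det(I-zF)$. Multiplication by $P$ is thus an automorphism of $\mathcal H^n$.

Condition (8) says that $\nu_i\le K$ for all $i$ and $\sum(\nu_i-\kappa)_+\le\iota$. Since $\iota\le n\lambda$, we can choose integers $k_i$ with

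$$(\nu_i-\kappa)_+\le k_i\le\lambda,\qquad\sum_i k_i=\iota.$$

Put $B=\operatorname{diag}(z^{-k_i})P$. Its powers lie between $-\lambda$ and $\kappa$. It satisfies the first equation of (7), because

$$w^\kappa B(1/w)=\operatorname{diag}(w^{\kappa+k_i-\nu_i})R(w).$$

Finally, $T_Bf=\operatorname{diag}(\sigma^{k_i})(Pf)$. So $T_B$ is onto and its kernel has dimension $\iota$. ∎

## 5. Proof of Theorem 1(b)

Let $\mathcal C(h,c)$ be the set of factors $C^o=WU$ with type $h$ and degree $c$. Let $\mathcal C(h,c,d)$ be the set of $C\in\Sigma^{n\times m}$ of degree $d$ with $C^o\in\mathcal C(h,c)$.

**Proposition 5.** If $\mathcal C(h,c)$ is nonempty, it is a manifold of dimension

$$\sum_{\alpha,i}h_{\alpha i}(g_{\alpha i}-h_{\alpha i}+m-r)+m(c-\delta)+mr-\binom{r+1}2.$$

*Proof.* Put $|h|=\sum h_{\alpha i}$, $\eta=c-\delta$ and $\ell=|h|+\eta\le c$. By (5), every relevant $U$ has degree $\ell$.

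*A parameter space.* Fix a real matrix $J$ of type $h$. Consider the pairs

$$F=\begin{pmatrix}J&F_{12}\\0&F_{22}\end{pmatrix}\in\mathbb R^{\ell\times\ell},\qquad H=(H_1\ \ H_2)\in\mathbb R^{r\times\ell}$$

for which the columns of $H_1(I-zJ)^{-1}$ lie in $\mathcal Z$. Such $H_1$ correspond bijectively to maps $L$ into $\mathcal Z$ with $\sigma L=LJ$, through $H_1x=(Lx)(0)$. The pairs therefore form an affine space of dimension $\sum h_{\alpha i}g_{\alpha i}+\ell\eta+r\eta$.

Write $N=\binom FH$, $M=\binom GD\in\mathbb R^{(\ell+r)\times m}$ and $U=D+zH(I-zF)^{-1}G$. Let $\mathcal P$ consist of the tuples $(F,H,M,\Pi)$, with $(F,H)$ as above and $\Pi$ symmetric, that satisfy

$$N\Pi N'+MM'=\operatorname{diag}(\Pi,I_r)\tag{9}$$

and four open conditions: $F$ is stable, $(H,F)$ is observable, $\Pi>0$, and $\deg(WU)\ge c$.

The upper left block of (9) says that $\Pi$ is the reachability Gramian, so $\Pi>0$ means reachability. The constant coefficient of $UU^*$ is $H\Pi H'+DD'$. Its coefficient of $z^k$, for $k\ge1$, is $HF^{k-1}(F\Pi H'+GD')$. Hence the remaining blocks of (9) say exactly that $UU^*=I$. This is the usual state-space test for that identity; compare [2].

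The first $|h|$ basis vectors of $\mathcal Y(U)$ lie in $\mathcal Z$. By (5), $\deg(WU)\le c$, with equality exactly when they span $\mathcal Y(U)\cap\mathcal Z$. Conversely, every member of $\mathcal C(h,c)$ admits a basis of this kind. So the map sending a tuple to $WU$ takes $\mathcal P$ onto $\mathcal C(h,c)$.

*Smoothness of $\mathcal P$.* We claim that the derivative of the difference of the two sides of (9), with respect to $(M,\Pi)$, maps onto the symmetric matrices. Suppose that a symmetric $\Lambda$ is orthogonal to its image. Then

$$\Lambda M=0,\qquad N'\Lambda N=\Lambda_{11}.$$

With $Q=\operatorname{diag}(\Pi,I_r)$, equation (9) gives

$$Q\Lambda Q=N\Pi\Lambda_{11}\Pi N'.$$

The upper left block reads $\Pi\Lambda_{11}\Pi=F(\Pi\Lambda_{11}\Pi)F'$. Stability forces $\Lambda_{11}=0$, and then $\Lambda=0$. This proves the claim.

The variables $(M,\Pi)$ have $m(\ell+r)+\binom{\ell+1}2$ entries, and (9) consists of $\binom{\ell+r+1}2$ equations. So $\mathcal P$ is a manifold of dimension

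$$\sum h_{\alpha i}g_{\alpha i}+\ell\eta+r\eta+(m-r)\ell+mr-\binom{r+1}2.$$

*Fibres.* A fibre consists of the bases of $\mathcal Y(U)$ whose first $|h|$ vectors span $\mathcal Y(U)\cap\mathcal Z$ and represent $\sigma$ there by $J$. Its dimension is $\sum h_{\alpha i}^2+\ell\eta$.

*Sections.* The coefficients of $U$ are recovered linearly and recursively from those of $WU$, because $W(0)$ has a left inverse. Choose a smooth local minimal realization of $U$.

Whether an element of $\mathcal Y(U)$ lies in $\mathcal Z$ can be tested on its first $\ell+\zeta$ coefficients. The intersection has constant dimension, so it has a smooth local basis. The linear equation that conjugates $\sigma$ on this intersection to $J$ has constant rank, since the type is fixed. It therefore has a smooth invertible local solution. Complete the resulting basis and solve the upper left block of (9) for $\Pi$. This gives a smooth local section.

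Lemma 3 now yields the stated dimension. ∎

**Proposition 6.** If $\mathcal C(h,c,d)$ is nonempty, it is a manifold of dimension

$$\dim\mathcal C(h,c)+m(d-c)+q(d+m).$$

*Proof.* The claim is local over $\mathcal C(h,c)$. So choose a smooth local minimal realization $(F_o,G_o,H_o,D_o)$ of $C^o$. Consider the stable minimal realizations of size $d$ of the form

$$F=\begin{pmatrix}F_o&0\\ *&*\end{pmatrix},\quad G=\begin{pmatrix}G_o\\ *\end{pmatrix},\quad H=\begin{pmatrix}H_o&0\\ *&*\end{pmatrix},\quad D=\begin{pmatrix}D_o\\ *\end{pmatrix}.$$

There are $(d-c+q)(d+m)$ starred entries. Stability and minimality are open conditions, so these realizations form a manifold.

Every $C$ under consideration has such a realization. Start with any minimal realization, and place last the subspace that is unobservable from the first $p$ outputs. The quotient system is a minimal realization of $C^o$, and we conjugate it to $(F_o,G_o,H_o,D_o)$. Both steps solve linear systems of constant rank, so they give smooth local sections.

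The realizations of this form with a given transfer function differ exactly by the changes of basis $\begin{pmatrix}I_c&0\\ *&*\end{pmatrix}$. The fibres thus have dimension $(d-c)d$. Apply Lemma 3. ∎

Consider the open subset of $\mathcal C(h,c,d)$ on which $\rho_K(C)=d$. By Lemma 4, system (7) defines a vector bundle of rank $n^2(K+1)-nd$ over it. The piece $\mathcal E(h,c,d)$ is the open subset of this bundle on which $B\in\mathcal B_\iota$. Adding dimensions gives (2), because

$$m(c-\delta)+m(d-c)+q(d+m)-nd=qm-p\delta+(m-p)(d-\delta).$$

This proves (b). ∎

## 6. Proof of Theorem 1(a) and (c)

### Necessity in (a)

The array $h$ describes an invariant subspace of $\mathcal Z$, so it is a type. By Lemma 1, $\mathcal Y(C^o)$ contains $\mathcal Y(W)$ with codimension $c-\delta\ge0$. Together with (6), this gives

$$\rho_k(C^o)\le\min\{\rho_k+c-\delta,\ \tau_k\}.$$

Clearly $c\le d$, with equality if $q=0$. Also $\rho_k(C)\le\rho_k(C^o)+qk$. Now (8) implies (1).

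### Sufficiency in (a)

We construct $C\in\mathcal C(h,c,d)$ such that

$$\rho_k(C)=\min\big\{d,\ \min\{\rho_k+c-\delta,\tau_k\}+qk\big\}\qquad\text{for }k=\kappa,K.\tag{10}$$

Then (1) implies (8), and Lemma 4 supplies $(B,A)$.

One observation will be used twice. If a function $y/(1-az)$ is adjoined to $\mathcal Y(X)$, then $\rho_k$ rises by one when $b(a)y\ne0$ for some $b\in\operatorname{Ann}_k(X)$. Otherwise $\rho_k$ is unchanged.

**Step 1: realize the type.** Choose an invariant subspace $\mathcal J\subset\mathcal Z$ of type $h$. In an orthonormal basis of $\mathcal J\subset\mathcal H^r$, let $F$ represent $\sigma$ and let $H$ represent evaluation at zero. This pair is observable and $F$ is stable. The identity $\|f\|^2=\|\sigma f\|^2+|f_0|^2$ gives $F'F+H'H=I$.

Complete $\binom FH$ to an orthogonal matrix $\begin{pmatrix}F&G\\H&D\end{pmatrix}$, and append $m-r$ zero columns to $G$ and $D$. Then (9) holds with $\Pi=I$. The resulting $U$ satisfies $UU^*=I$ and $\mathcal Y(U)=\mathcal J$. By Lemma 1, $C^o=WU$ has type $h$ and $\mathcal Y(C^o)=\mathcal Y(W)$.

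**Step 2: raise the observed degree to $c$.** Let $(F,G,H,D)$ now be a minimal realization of the current $C^o$. Take a unit vector $v\in\mathbb R^m$ and a number $a\in(0,1)$ that is not an eigenvalue of $F$. Put

$$\Theta=I+\Big(\frac{z-a}{1-az}-1\Big)vv'.$$

Then $\Theta\Theta^*=I$, and $\mathcal Y(\Theta)$ is spanned by $v/(1-az)$. The resolvent identity gives

$$C^o(z)-C^o(1/a)=(z-1/a)\,H(I-zF)^{-1}(I-F/a)^{-1}G.$$

So Lemma 1 yields

$$\mathcal Y(C^o\Theta)=\mathcal Y(C^o)+\mathbb R\,\frac{y}{1-az},\qquad y=C^o(1/a)v.$$

Since $S\ne0$, we have $y\ne0$ on a dense open set of pairs $(a,v)$. The sum is then direct, because $a$ is not an eigenvalue of $F$. Thus the degree rises by one.

The type does not change. Indeed, $\mathcal Y(U\Theta)$ contains $\mathcal Y(U)$ with codimension at most one, so (5) shows that its intersection with $\mathcal Z$ cannot be larger.

If $\rho_k(C^o)<\tau_k$, the remark after (6) gives $b\in\operatorname{Ann}_k(C^o)$ with $b(a)y\ne0$ on a dense open set of pairs $(a,v)$. We can therefore arrange, for both values of $k$, that

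$$\rho_k(C^o\Theta)=\min\{\rho_k(C^o)+1,\ \tau_k\}.$$

After $c-\delta$ repetitions we have $C^o\in\mathcal C(h,c)$ and $\rho_k(C^o)=\min\{\rho_k+c-\delta,\tau_k\}$. If $q=0$, this is (10). Assume from now on that $q\ge1$.

**Step 3: add latent variables without new states.** Take a minimal realization $(F,G,H,D)$ of $C^o$. Append the rows $zL(I-zF)^{-1}G$, where $L\in\mathbb R^{q\times c}$. The resulting $C$ has degree $c$. With $\mathcal K=\ker\mathcal O_k(H,F)$, we have

$$\rho_k(C)=\rho_k(C^o)+\operatorname{rank}\big(\mathcal O_k(L,F)|_{\mathcal K}\big).$$

We claim that the maximum of the last rank over $L$ is $\min\{\dim\mathcal K,qk\}$.

Suppose not, and take a maximizing $L$. The restricted map has a nonzero kernel vector $x\in\mathcal K$, and some nonzero row $(b_0,\dots,b_{k-1})$ annihilates its image. The nonzero function $H(I-zF)^{-1}x$ vanishes to order at least $k$ at zero. Its shifts by $0,\dots,k-1$ therefore have distinct orders of vanishing. So $x,Fx,\dots,F^{k-1}x$ are independent, and there is an $L_1$ with

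$$\sum_{i<k} b_iL_1F^ix\ne0.$$

Choose bases in which the map for $L$ is $\operatorname{diag}(I_s,0)$. In these bases the map for $L_1$ has a nonzero lower right block. Hence some minor of order $s+1$ of the map for $L+\epsilon L_1$ has nonzero derivative at $\epsilon=0$. This contradicts maximality and proves the claim.

Maximal rank holds on a dense open set of $L$. So we can arrange, for both values of $k$, that

$$\rho_k(C)=\min\{c,\ \rho_k(C^o)+qk\}.$$

**Step 4: raise the total degree to $d$.** Add $z\,ye_1'/(1-az)$ to $C$. Here $y=\binom0u$ with $0\ne u\in\mathbb R^q$, and $a\in(0,1)$ is not an eigenvalue of $\sigma$ on $\mathcal Y(C)$. This leaves $C^o$ unchanged. A parallel connection of minimal realizations with disjoint spectra is minimal. So this operation adjoins $y/(1-az)$ to $\mathcal Y(C)$ and raises the degree by one.

Suppose that $\rho_k(C)<\rho_k(C^o)+qk$. Then $\dim\operatorname{Ann}_k(C)>\dim\operatorname{Ann}_k(C^o)$. So some $b\in\operatorname{Ann}_k(C)$ is nonzero in its last $q$ entries, and $b(a)y\ne0$ on a dense open set of pairs $(a,u)$.

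Thus, for both values of $k$, we can raise $\rho_k(C)$ by one at each repetition until it reaches $\rho_k(C^o)+qk$. After $d-c$ repetitions, (10) holds. This proves (a). ∎

### Proof of (c)

The inequalities (1) and $c\le d$ imply both (3) and $d\le\bar d$.

Conversely, assume (3). Since $\rho_k\le\tau_k$, we have $\delta\le\bar d$. Moreover, (1) holds with $c=d$ for every $d$ between $\delta$ and $\bar d$. So every type occurs with every such degree, and we may maximize (2) over $h$ and $d$ separately.

The maximum over $d$ contributes $(m-p)_+(\bar d-\delta)$. With $s=m-r$, the integer maximum for a single entry of $h$ is

$$\max_{0\le x\le g}x(g+s-x)=sg+\left\lfloor\frac{(g-s)_+^2}{4}\right\rfloor.$$

It is attained at $x=\min\{g,\lfloor(g+s)/2\rfloor\}$. This maximizer is nondecreasing in $g$, so the entrywise maximizers form a type. Since $\sum g_{\alpha i}=\zeta$, formula (4) follows. ∎

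**Remark.** When $\iota=n\lambda$, the first condition in (8) follows from the second. The necessity of the second used only $\det B\not\equiv0$. Hence Theorem 1 with $\iota=n\lambda$ remains true if $\mathcal B_{n\lambda}$ is replaced by the open set of all $B$ with $\det B\not\equiv0$.

## 7. Consequences

**Corollary 7 (what invertibility excludes).** Let $p=n$, $\iota=0$ and $r=m$, and suppose that the class is nonempty.

1. Its invertible members are the whole class if and only if $\zeta=0$ and $\tau_\kappa=\delta$.
2. The dimension of the whole class exceeds that of its invertible part by exactly $\sum_{\alpha,i}\lfloor g_{\alpha i}^2/4\rfloor$.

*Proof.* By uniqueness of $W$, the factor $WU$ is invertible exactly when $U$ is constant. By (5), this means $h=0$ and $c=\delta$. Here $\bar d=\tau_\kappa$, so both claims follow from Theorem 1. ∎

**Example (vector autoregressions).** Let $W=\Phi^{-1}$, where $\Phi$ is an $n\times n$ polynomial of degree $\kappa$. Suppose that its leading coefficient is nonsingular and that $\det\Phi\ne0$ on $|z|\le1$. Then $\mathcal Y(W)$ consists of the functions $\Phi^{-1}f$ with $f$ a vector polynomial of degree less than $\kappa$. So $\mathcal Z$ is the space of these polynomials, and $g_{0i}=n$ for $i\le\kappa$. The dimension of the class exceeds the value in [1] by $\kappa\lfloor n^2/4\rfloor$. With seven variables and four lags, the excess is 48.

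**Example (the whole class need not be a manifold).** Take $n=m=1$, $\kappa=2$, $\lambda=0$ and $W=1-z/2$. By (4), the class has dimension two. It contains the two surfaces

$$(B,A)=b\,\big(1-az,\ (1-z/2)(z-a)\big),\qquad (B,A)=b\,\big(1-az,\ (z-1/2)(1-az)\big),$$

where $b\ne0$ and $|a|<1$. They meet along $a=1/2$ with different tangent planes. So a decomposition into pieces cannot be avoided.

**Corollary 8 (what second moments say about determinacy).** A density $S\ne0$ arises for some $\iota$ if and only if $r\le m$ and $\delta\le\rho_K+qK$. It then arises for exactly those $\iota$ with

$$(\delta-\rho_\kappa-q\kappa)_+\le\iota\le n\lambda.$$

If $r=p$, each additional degree of indeterminacy adds exactly $m-p$ to the dimension of the class.

*Proof.* Use (3) and $\rho_K\le\rho_\kappa+p\lambda$. If $r=p$, then $\bar d=n\kappa+\iota$ in (4). ∎

In particular, when $\lambda\ge1$ and no further restrictions are imposed, second moments can refute determinacy but can never establish it.

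**Corollary 9 (the coefficients $B$).** Let $p=n$ and $m\ge r$, and let $(F,G,H,D)$ be a minimal realization of $W$. The matrices $B$ that occur in $\mathcal E_\iota(S)$ are exactly those $B\in\mathcal B_\iota$ with $\sum_iB_iHF^{\kappa-i}=0$. Neither noninvertibility nor extra shocks enlarge this set.

*Proof.* The first equation of (7) says that $\sum_iB_if_{\kappa-i}=0$ for all $f\in\mathcal Y(C)$, and $\mathcal Y(C)\supset\mathcal Y(W)$. For the converse, take $C=(W\ \ 0)$. ∎

Finally, we extend the generic statement of [1].

**Corollary 10 (generic classes).** Let $\iota=0$ and $r_0=\min(m,p)$. For $(B,A)$ in a dense open set, the whole class is a manifold of dimension

$$n^2(K+1)+nm(\kappa+1)-s,\qquad s=(p+r_0)n\kappa+pr_0-\binom{r_0}2.$$

For $p=n\ge m$, this equals $\binom m2+n^2(\lambda+1)$.

*Proof.* By (3), $\delta\le n\kappa$. The autocovariances at lags $0,\dots,2n\kappa$ therefore determine $S$. Let $\varphi$ be the analytic semialgebraic map from $(B,A)$ to these autocovariances.

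The $p\times r$ functions of degree $\delta$ form a set of dimension $(p+r)\delta+pr$, by counting realizations modulo changes of basis. Since $S$ determines $W$ up to $O_r$, the image of $\varphi$ has dimension at most $s$.

For small $\epsilon\ne0$, the function

$$W=\begin{pmatrix}I_{r_0}\\0\end{pmatrix}+\epsilon\,\big(z^{n\kappa},z^{(n-1)\kappa},\dots,z^{(q+1)\kappa}\big)'e_1'$$

has degree $n\kappa$, has $\rho_\kappa=p\kappa$, and has full column rank on the closed disc. Nearby functions of the same degree share these properties, so they all satisfy (3). Hence the image has dimension exactly $s$.

The parameter space has two connected components, distinguished by the sign of $\det B_+(0)$ in the canonical Wiener–Hopf factorization $B=B_-B_+$ [1, Appendix A]. Changing the sign of one equation interchanges them and preserves $\varphi$. By analyticity, $d\varphi$ has rank $s$ on a dense open set.

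Call a point of the image exceptional if the image is not an $s$-dimensional manifold near it, or if it has a preimage at which $d\varphi$ has rank below $s$. By semialgebraic stratification and Sard's theorem [6], the exceptional points form a semialgebraic set of dimension less than $s$. Its preimage is semialgebraic with empty interior, hence nowhere dense. Every other fibre is a manifold of codimension $s$. ∎
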